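\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\dd}{\mathfrak d}
\newcommand{\LL}{\mathfrak L}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathcal G}
\newcommand{\unm}{^{\mathrm{unm}}}
\newcommand{\case}[1]{\medskip\noindent\underline{#1}~}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Bounds on the projective dimension of three forms:\\
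one cubic, or three quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if $R$ is a polynomial ring over a field of characteristic zero and
$I$ is generated by three quartics, then the projective dimension of $R/I$ is at
most 14. Over any field, we show that the sharp bound 5 for three cubics remains
valid when one generator is an absolutely irreducible cubic and the other two
have arbitrary degrees, and we determine all cubics with this property. We also
prove the sharp bounds 6 and 7 for two cubics together with a quartic or a
quintic.
\end{abstract}

\section{Introduction}

Let $R=k[X_1,\ldots,X_n]$ be a standard graded polynomial ring over a field $k$,
in any number of variables. This paper concerns explicit answers to the
following problem.

\begin{question}[Stillman {\cite[Problem 3.14]{ps}}]
Can the projective dimension of $R/I$ be bounded, with no reference to $n$, by
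the number and the degrees of forms generating $I$?
\end{question}

Ananyan and Hochster \cite{ah1} proved that it can. The explicit general bounds
\cite{ah2,clm} are enormous, and useful ones are rare even for three generators.
Put
\[
 P(d_1,d_2,d_3)=\sup\{\,\pd R/(f,g,h) \mid n\geq1,\ f,g,h
 \text{ forms of degrees } d_1,d_2,d_3\,\}.
\]
A construction of Burch \cite{b} shows that $P$ is an unbounded function.
Eisenbud and Huneke found that $P(2,2,2)=4$; see \cite{ms}. Engheta
\cite{e1,e2} proved $5\leq P(3,3,3)\leq36$, and Mantero and McCullough \cite{mm}
completed his case analysis to obtain $P(3,3,3)=5$. For $P(3,3,4)$ and
$P(4,4,4)$ we know of no earlier upper bounds besides the general ones; compare
the table in \cite{gmm}.

We extend the theorem on three cubics in two directions. First, the degrees of
two of the generators are irrelevant: if $f$ is an absolutely irreducible cubic,
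then $\pd R/(f,g,h)\leq5$ for \emph{all} forms $g,h$. We list the cubics for
which this fails, and we deduce $P(3,3,4)=6$ and $P(3,3,5)=7$, as well as a new
proof of $P(3,3,3)=5$. Second, we pass to the next degree and show that
\[
 6\leq P(4,4,4)\leq 14 \qquad\text{in characteristic zero.}
\]
The lower bound here is due to McCullough \cite{mc}. We expect it to be the true
value, and we prove the bound 6 when some linear combination of the three
quartics is log canonical. We have not been able to prove it in general.

The papers \cite{e2,mm} divide the problem according to the multiplicity and the
primary decomposition of the unmixed part. We divide it according to the
singularities of a single hypersurface. Mild singularities force the syzygy
module to have large depth (Theorem~\ref{thm:depth}), while bad singularities
force a cubic or a quartic to have a special shape. Theorem~\ref{thm:depth} serves as a
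tool and belongs to a known circle of ideas. Depth estimates for divisorial
sheaves were given by Alexeev \cite{al} and Koll\'ar \cite{k2} in characteristic
zero and by Patakfalvi and Schwede \cite{pas} in characteristic $p$, and De Stefani
and N\'u\~nez-Betancourt \cite{dn} bounded the depth of a ring by an $F$-pure
threshold. We also use linkage as in \cite{e1,e2}, and subrings generated by
regular sequences as in \cite{e2,ah1}.

\subsection{Preliminaries}

{\bf Notation.}
Field extensions do not change projective dimension, so we take $k$
algebraically closed. We write $\m=(X_1,\ldots,X_n)$, and $I\unm$ for the
intersection of the primary components of $I$ of minimal height. A form
\emph{involves $r$ variables} if it is a polynomial in $r$ linear forms. The word
``square'' or ``cube'' includes zero.

If $\gcd(f_1,f_2,f_3)=1$, then $Z=\Syz(f_1,f_2,f_3)\subset R^3$ is reflexive of
rank two. We grade it by the degree of the entries. The cross product of two
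syzygies has the form
\[
 s\times s'=(s\wedge s')\cdot(f_1,f_2,f_3),\qquad s\wedge s'\in R,
\]
and this pairing identifies $(\bigwedge^2Z)^{**}$ with $R$. Up to sign, the
entries of $s$ are its products with the three Koszul syzygies, and each $f_i$
is the product of two Koszul syzygies.

\begin{lemma}\label{lem:elem}
\begin{enumerate}
\item[(i)] $P$ is non-decreasing in each argument.
\item[(ii)] If $f,g$ are coprime and $L=(f,g):h$, then
$\pd R/(f,g,h)\leq\max\{2,\pd R/L+1\}$ and
$\pd R/L\leq\max\{2,\pd R/(f,g,h)-1\}$.
\item[(iii)] For an ideal $J$ and forms $\gamma\neq0$ and $h$, put
$h'=h/\gcd(\gamma,h)$. Then
$\pd R/(\gamma J+(h))\leq\max\{2,\pd R/(J+(h'))\}$.
\item[(iv)] $P(2,2,d)\leq4$ for every $d$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), multiply a generator by a new variable and invert that variable. Part
(ii) follows from $0\to R/L\to R/(f,g)\to R/(f,g,h)\to0$. In (iii) we may divide
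by the common factor and assume $h'=h$. Then the colon of the ideal by $\gamma$
is $J+(h)$, and its sum with $(\gamma)$ is $(\gamma,h)$.

For (iv) we argue as in \cite{mm}. If the two quadrics have a common factor, use
(iii). Otherwise $L$ is the unit ideal or is unmixed of height two and
multiplicity at most 4. In multiplicity 1, 3 or 4 it is Cohen--Macaulay, and in
multiplicity 2 one has $\pd R/L\leq3$ by \cite[Proposition~11]{e1}. Now use (ii).
\end{proof}

Let $A=R/(f)$ and $M=\Syz_A(g,h)\subset A^2$. The exact sequence
$0\to M\to A^2\to A\to R/(f,g,h)\to0$ gives
\begin{equation}\label{eq:M}
 \pd R/(f,g,h)\leq \max\{2,\ \pd_R M+2\}.
\end{equation}

\begin{lemma}\label{lem:normal}
Suppose $A=R/(f)$ is normal and $f$ lies in a subring $R_0$ generated by a
regular sequence of $r\geq3$ forms. Assume that $\Cl(A)$ is generated by primes
extended from $R_0$, which is automatic if these forms are linear. Then
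$\pd R/(f,g,h)\leq r$ for all $g,h$. If $A$ is factorial, the bound is $3$.
\end{lemma}
\begin{proof}
We may assume $(g,h)\not\subset(f)$, so $M$ is reflexive of rank one. The ring
$R$ is free over $R_0$. Hence $R_0/(f)$ is normal, and $M$ is isomorphic to the
extension of a divisorial ideal $M_0$ of that ring. As $M_0$ has depth at least
two at maximal ideals, $\pd_RM\leq r-2$. If $A$ is factorial, then $M\cong A$.
Now use \eqref{eq:M}.
\end{proof}

Call a nonzero form $f$ \emph{mild} if the pair $(\mathbb A^n,V(f))$ is log
canonical, when $\operatorname{char}k=0$, or if
$f^{p-1}\notin(X_1^p,\ldots,X_n^p)$, when $\operatorname{char}k=p$. We use two
standard facts.
\begin{itemize}
\item[(M1)] If a restriction of $f$ to a linear subspace is mild, or if the
initial form of $f$ for some weights on the variables is mild, then so is $f$.
The same holds for log canonicity at a point.
\item[(M2)] The form $xyz$ is mild, and so is $x^2z+y^2w$ if
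$\operatorname{char}k\neq2$. In characteristic zero the hypersurfaces
$x^2+y^2z^j$ with $j\leq2$ and $z(x^2+y^2)$ are log canonical.
\end{itemize}
In characteristic $p$ these are immediate from the definition. In characteristic
zero, (M1) is inversion of adjunction and semicontinuity; see \cite{k1} and
\cite[Chapter~9]{l}.

\begin{thm}\label{thm:depth}
Let $Z$ be a graded reflexive $R$-module of rank two, and let $\dd$ be the image
of $\bigwedge^2Z$ in $(\bigwedge^2Z)^{**}\cong R$. Suppose $\dd$ contains a mild
form $f$ of degree $d$. In positive characteristic, suppose also that
$f=s_1\wedge s_2$ with $s_1,s_2\in Z$. Then $\pd Z\leq d$.
\end{thm}
\begin{proof}
\emph{Characteristic $p$.} Put $t=n-d$. The ring $R/(X_1^p,\ldots,X_n^p)$ is
Gorenstein with socle in degree $n(p-1)$, and the $(p-1)$-st powers of linear
forms span $R_{p-1}$. So there are linear forms $\ell_1,\ldots,\ell_t$ such that
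$c=(\ell_1\cdots\ell_t)^{p-1}$ satisfies $\tau(cf^{p-1})=1$. Here $\tau$ is the
Cartier trace attached to the volume form $dX=dX_1\cdots dX_n$.

Let $\mathcal S=\bigcap_{\q}\Sym(Z_\q)$, where $\q$ runs over the primes of
height one. Its component of degree one is $Z$. If $e_1,e_2$ is a basis of $Z_\q$
with $e_1\wedge e_2=1$, then the volume form $dX\,de_1\,de_2$ does not depend on
$\q$ or on the basis. Its Cartier trace $\tau'$ therefore preserves
$\mathcal S$. Since $dX\,ds_1\,ds_2=f\,dX\,de_1\,de_2$, we have
$\tau'(a(s_1s_2)^{p-1})=\tau(af^{p-1})$ for $a\in R$. Thus
\[
 u=\tau'\big(c\,(s_1s_2)^{p-1}u^p\big)\qquad\text{for all } u\in\mathcal S.
\]
If $\ell_{j+1}u\in(\ell_1,\ldots,\ell_j)\mathcal S$, then
$cu^p\in(\ell_1^p,\ldots,\ell_j^p)\mathcal S$, and the formula gives
$u\in(\ell_1,\ldots,\ell_j)\mathcal S$. So $\ell_1,\ldots,\ell_t$ is a regular
sequence on $\mathcal S$, and on its direct summand $Z$. Hence $\pd Z\leq d$.

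\emph{Characteristic zero.} Blowing up the origin shows that
$(\mathbb A^n,f\cdot\m^t)$ is log canonical exactly when
$(\mathbb P^{n-1},V(f))$ is log canonical and $d+t\leq n$. If $n\leq d+2$, there
is nothing to prove. We show below that $\depth Z\geq3$ when $n\geq d+3$. This
suffices, by induction on $n$. Indeed, only finitely many primes $\q$ of height
at least 3 have $\depth Z_\q=2$, and $\m$ is not among them. So $Z/\ell Z$ is
reflexive over $R/(\ell)$ for a general linear form $\ell$, and $f$ stays mild
modulo $\ell$ by Bertini's theorem.

Let $n\geq d+3$. Choose a projective log resolution $\mu:W\to\mathbb A^n$ such
that $\EE=\mu^*Z/\text{torsion}$ is locally free, $\m\OO_W=\OO(-F)$ and
$\dd\OO_W=\OO(-D)$. Then $\EE$ is globally generated and $\det\EE=\OO(-D)$. The
divisor $D$ is exceptional, because $Z$ is free in codimension two. Let $K_W$ be
the exceptional canonical divisor. All coefficients of $K_W-D-3F$ are at least
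$-1$. Let $\Delta$ be the sum of the prime divisors having coefficient $-1$ in
$K_W-D$. Then $\Delta$ and $F$ have no common component, so no stratum of
$\Delta$ lies over the origin. Moreover $G=K_W-D+\Delta-2F$ is effective and
exceptional. Put $\GG=\EE(G)$. As $Z$ is reflexive, $\mu_*\GG=\mu_*\GG(F)=Z$.

We use the theorem of Ambro and Fujino \cite{am}, \cite[Theorem~6.3]{f}. It says
that if $Y$ is smooth, $B$ is a reduced simple normal crossing divisor, $\nu:Y\to X$ is
projective and $L-K_Y-B$ is semiample, then each associated point of
$R^i\nu_*\OO(L)$ is the generic point of the image of $Y$ or of a stratum of $B$.
Take $Y=\mathbb P(\EE)$, let $B$ be the pullback of $\Delta$, and let
$L=K_Y+B+3\xi$ with $\xi$ the tautological class. The direct image of $\OO(L)$ on
$W$ is $\EE\otimes\det\EE\otimes\OO(K_W+\Delta)=\GG(2F)$, and the higher direct
images on $W$ vanish. Hence $R^1\mu_*\GG(2F)$ has no $\m$-torsion.

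Two general linear forms $\ell_1,\ell_2$ are sections of $\OO(-F)$. They cut out
a smooth $T\subset W$ of codimension two with no component inside $F$. The Koszul
sequence
\[
 0\longrightarrow\GG(2F)\longrightarrow\GG(F)^2\longrightarrow
 \mathcal I_T\GG\longrightarrow0
\]
embeds $\mu_*(\mathcal I_T\GG)/(\ell_1,\ell_2)Z$ in $R^1\mu_*\GG(2F)$. Also
$Z/\mu_*(\mathcal I_T\GG)$ embeds in $H^0(T,\GG|_T)$, which has no $\m$-torsion
either. So $Z/(\ell_1,\ell_2)Z$ has none, and $\depth Z\geq3$.
\end{proof}

\begin{cor}\label{cor:mild}
If $f$ is mild of degree $d$, then $\pd R/(f,g,h)\leq d+2$ for all forms $g,h$.
\end{cor}
\begin{proof}
Factors of mild forms are mild, so we may assume $\gcd(f,g,h)=1$. Apply
Theorem~\ref{thm:depth} to $Z=\Syz(f,g,h)$.
\end{proof}

\section{The projective dimension of three forms of low degree}

Call a cubic \emph{exceptional} if, over the algebraic closure, it involves at
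most two variables or equals $x(xz+y^2)$ for independent linear forms $x,y,z$.
Exceptional cubics are reducible over the algebraic closure. Our results are
collected in the next theorem.

\begin{thm}\label{thm:main}
Let $f,g,h$ be forms in a polynomial ring $R$ over a field $k$, and let
$I=(f,g,h)$.
\begin{enumerate}
\item[(a)] If $f$ is a cubic that is not exceptional, then $\pd R/I\leq5$,
whatever the degrees of $g$ and $h$. For an exceptional cubic $f$ over an
algebraically closed field, there is no bound independent of $n$, $g$ and $h$.
\item[(b)] If $f,g$ are cubics and $h$ has degree $d\in\{3,4,5\}$, then
$\pd R/I\leq d+2$.
\item[(c)] If $\operatorname{char}k=0$ and $f,g,h$ have degree at most $4$, then
$\pd R/I\leq14$. If moreover $I$ contains a log canonical form of degree at most
$4$, then $\pd R/I\leq6$.
\item[(d)] The resulting values of $P$ are as follows.
\[
\begin{array}{c|c|c}
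 \text{degrees} & P & \text{characteristic}\\ \hline
 3,3,3 & 5 \text{ (first proved in \cite{mm})} & \text{any}\\
 3,3,4 & 6 & \text{any}\\
 3,3,5 & 7 & \text{any}\\
 4,4,4 & \text{between $6$ and $14$} & 0
\end{array}
\]
\end{enumerate}
\end{thm}

The upper bounds are proved in the next three subsections. The lower bounds and
the second half of (a) are proved in Section~\ref{sec:ex}.

\subsection{One cubic}

By Corollary~\ref{cor:mild} we may assume that the cubic $f$ is not mild. A
quadric that is not a square restricts on some plane to a product of two
independent linear forms. So if $f=xq$, then (M1) and (M2) show that $q$ is a
square modulo $x$. Thus $f=x(xz+y^2)$ for linear forms $x,y,z$, possibly
dependent, and $f$ is exceptional.

Now let $f$ be irreducible, and let $r$ be the least number of variables that it
involves. If $V(f)\subset\mathbb P^{r-1}$ is smooth, then $A=R/(f)$ is normal,
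and it is factorial for $r\geq5$ by Grothendieck's theorem
\cite[XI, 3.14]{g}. Lemma~\ref{lem:normal} then applies.

Otherwise $V(f)\subset\mathbb P^{r-1}$ has a double point. So $f=zq+C$, with
$q\neq0$ and $C$ free of $z$. The quadric $q$ is a square, since otherwise $xyz$
would be an initial form of a restriction of $f$. After changing $z$ we get
$f=x^2z+xq'+C$ with $q'$ and $C$ free of $x,z$. For the same reason $q'$ is a
square: give $x,z$ the weights $-1,2$ and all other variables weight $0$. Thus
\[
 f=x^2z+xm^2+C,\qquad m \text{ linear},\quad C\neq0 .
\]
Note that $A[1/x]$ is regular and factorial.

\case{$A$ is normal.}
If $C$ is irreducible, then $x$ is prime in $A$, and $A$ is factorial by Nagata's
lemma. So let $C$ be reducible.

Suppose $\operatorname{char}k\neq2$. If $C$ is not a cube, it restricts on some
plane to $y^2w+w^2(\cdots)$. The weights $2,0,-3,1$ on $x,y,z,w$ then give the
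mild initial form $x^2z+y^2w$, a contradiction. So $C$ is a cube and $r\leq4$.

Suppose $\operatorname{char}k=2$. As $C$ is reducible and not mild,
$C=y(yw+m'^2)$. So $f=xq_1+yq_2$ with $q_1=xz+m^2$ and $q_2=yw+m'^2$. If the six
linear forms are dependent, then $r\leq5$. If they are independent, then
$x,y,q_1,q_2$ is a regular sequence, and $\Cl(A)$ is generated by the primes
$(x,y)$ and $(x,q_2)$. These are extended from $k[x,y,q_1,q_2]$.

In each case Lemma~\ref{lem:normal} gives $\pd R/I\leq5$.

\case{$A$ is not normal.}
Then $f$ is singular along a hypersurface of $V(x)$. This forces $y^2\mid C$ and
$m\in ky$ for some linear form $y$. So $f=x^2z+y^2w$, where either $w$ is a
fourth variable or $w\in\langle x,y\rangle\setminus kx$. Put $\p=(x,y)$ and
$S=R/\p$. The normalization is $\bar A=A+A\theta$, with $\theta=xz/y$. It is
defined by the $2\times2$ minors of
$\left(\begin{smallmatrix}x&\theta&-w\\ y&z&\theta\end{smallmatrix}\right)$.
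Its conductor is $\p A$, and $\bar A/A\cong S$.

We may assume $(g,h)\not\subset(f)$. Let $M=\Syz_A(g,h)$ and
$\bar M=\Syz_{\bar A}(g,h)$, and let $N$ be the reflexive hull of $\p\bar M$ over
$\bar A$. Then $N\subset M\subset\bar M$, and $\bar M/M$ embeds in
$(\bar A/A)^2=S^2$. So $M/N$ is a saturated submodule of the torsion-free
$S$-module $\bar M/N$, which has rank two. The divisorial modules $\bar M$ and
$N$ are extended from the normalization of the hypersurface ring in $r\leq4$
variables. Hence both have projective dimension at most 2 over $R$. By
\eqref{eq:M} it suffices to show that $\pd_S M/N\leq1$ when $M/N$ has rank one.

If $r=3$, then $\bar M$ and $N$ are maximal Cohen--Macaulay modules. So
$\bar M/N$ is free over $S$, and so is $M/N$.

If $r=4$, grade $T=k[s,t,\alpha,\beta]$ by the weights $1,1,-1,-2$, and put
\[
 x=s\alpha,\quad y=t\alpha,\quad z=t^2\beta,\quad w=-s^2\beta,\quad
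 \theta=st\beta .
\]
After adjoining the remaining variables in weight zero, $\bar A=T_0$, and its
divisorial modules are the $T_j$. If $\bar M=T_j$, then $N=\alpha T_{j+1}$. So
$\bar M/N$ consists of the elements of $(s,t)$-adic order at least $j$ in the
free $S$-module $T[1/\beta]_j/\alpha T[1/\beta]_{j+1}$. A saturated rank one
submodule of this free module has the form $Sv$. Orders add, so its intersection
with $\bar M/N$ is $(z,w)^bv$ for some $b\geq0$. This has projective dimension at
most one, and the bound in (a) is proved.

\subsection{Two cubics}

Let $f,g$ be cubics and $\deg h=d\in\{3,4,5\}$. If $f,g$ have a common factor,
Lemma~\ref{lem:elem} gives $\pd R/I\leq4$. If their pencil has an irreducible
member, we use (a).

So suppose that $f,g$ are coprime and every member of the pencil has a linear
factor. Any two of the resulting hyperplanes meet in a component of $V(f,g)$.
Hence infinitely many of them contain one linear space $V(x,y)$. As $f/g$ is
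constant on each, it is a function of $x/y$. Therefore $f,g\in k[x,y]$.

Write $R=S[x,y]$ and $B=k[x,y]/(f,g)$. This is a Gorenstein algebra with Hilbert
function $(1,2,3,2,1)$, and $R/I$ is the cokernel of multiplication by $h$ on
$B\otimes S$. Let $H$ be the kernel. Then
\[
 \pd R/I=2+\pd_SR/I\leq4+\pd_SH .
\]
Write $h=\sum h_j$ with $h_j\in B_j\otimes S_{d-j}$. We may assume that this sum
is nonzero, and we let $h_j$ be its first nonzero term. If $j=0$, then $H=0$. If
$j\geq3$, then $H$ is the sum of a free module and the kernel of a map
$S^2\to S$, so it is free. For $j=1,2$ we show that $H$ is the sum of a free module
and the syzygy module of an ideal $J$ with $\pd S/J\leq d$. This proves (b).

\case{$j=2$.}
An element $\sum p_i$ lies in $H$ exactly when $p_0=0$, $h_2p_1=0$ and
$h_3p_1+h_2p_2=0$. The map $h_2:B_1\to B_3=B_1^*$ is a nonzero symmetric
$2\times2$ matrix. Its three entries generate the image of $h_2:B_2\to B_4$.

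If the matrix is nonsingular, $J$ is generated by these three forms of degree
$d-2$. Then $\pd S/J\leq d$. This is clear for $d=3$, follows from
Lemma~\ref{lem:elem}(iv) for $d=4$, and follows from the case $d=3$ for $d=5$.

If the matrix is singular, its entries are $wu^2,wuv,wv^2$ with $u,v$ coprime and
of degree at most one. Its kernel is cyclic, so $J=w(u,v)^2+(F)$ for some form
$F$. For any form $F'$ we have $\pd S/((u,v)^2+(F'))\leq3$. Indeed, if
$F'\notin(u,v)$, then $F'$ is regular modulo $(u,v)^2$. Otherwise the module is an
extension of $S/(u,v)$ by a quotient of $(S/(u,v))^2$ by one element. So
$\pd S/J\leq3$ by Lemma~\ref{lem:elem}(iii).

\case{$j=1$.}
Write $h_1=w(ux+vy)$ with $u,v$ coprime. The quotient of $B$ by any nonzero linear
form has Hilbert function $(1,1,1)$. So $h_1$ is injective on $B_0\otimes S$ and
$B_1\otimes S$, and its kernel on $B_2\otimes S$ has a single generator $p$.
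It follows that $J=(wu,wv,F)$ with $F=h_2p$. We may assume that $u,v$ are not
constants.

The entries of $p$ are the maximal minors of a $2\times3$ matrix linear in $u,v$,
so $F\in(u,v)$. Put $w_1=\gcd(w,F)$ and $F'=F/w_1$. By Lemma~\ref{lem:elem}(iii)
it suffices to bound $\pd S/(u,v,F')$. The ideal $L=(u,v):F'$ contains $u$, $v$ and
$w_1$, and $\deg u+\deg w_1\leq d-1$. If one of these forms has degree at most
one, then $L$ is the unit ideal or a complete intersection, and the bound is 3.
Otherwise $d=5$ and $\deg u=2$, and the bound is 4 by Lemma~\ref{lem:elem}(iv).

\subsection{Three quartics}

In this subsection $\operatorname{char}k=0$. For the second assertion of (c) we
may assume $\gcd(f,g,h)=1$, and it then follows from Theorem~\ref{thm:depth},
since $I\subset\dd$. For the first we may assume that $I=(f_1,f_2,f_3)$ is
generated by quartics without common factor and that
\[
 \pd R/I>6 .
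\]
Let $Z=\Syz(f_1,f_2,f_3)$. Let $\LL\subset R_4$ be the span of the products
$s\wedge s'$ with $s,s'\in Z_4$. It contains the $f_i$ and the entries of every
element of $Z_4$.

For general $s_1,s_2,s_3\in Z_4$, the quartics $s_2\wedge s_3$, $s_3\wedge s_1$,
$s_1\wedge s_2$ have no common factor. The map $s\mapsto(s\wedge s_i)_i$ sends $Z$
to their syzygy module and respects the pairings. It is an isomorphism in
codimension one, hence an isomorphism. We may therefore assume that
\emph{$f_1,f_2,f_3$ arise in this way from a general triple}. Let $f$ and $g$ be
general members of their span.

We will twice use the following observation.
\begin{itemize}
\item[$(*)$] Let $\beta$ be an alternating $k$-bilinear map on $Z_4$ with values in a vector
space over a field containing $k$. If $\beta(s,Z_4)$ lies in a line for each $s$,
then the whole image lies in one line.
\end{itemize}
Indeed, if $\beta\neq0$, the lines of two general elements $s,s'$ share the
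nonzero vector $\beta(s,s')$.

\begin{lemma}\label{lem:syz}
$Z$ has no nonzero element of degree at most $3$. In particular, no two independent members
of the span of the $f_i$ have a common factor.
\end{lemma}
\begin{proof}
Otherwise take $s=(c_1,c_2,c_3)\neq0$ of least degree. Its entries have no common
factor, so we may assume that $c_1,c_2$ are coprime. The kernel of
$s\wedge-:Z\to R$ is $Rs$. We claim that its image is $(c_1,c_2):f_3$.

The third entry of $s\times a$ gives one inclusion. Conversely, let
$bf_3=c_1a_2-c_2a_1$ with $b\neq0$. From $\sum c_if_i=0$ we get
\[
 c_1(bf_1+c_3a_2)+c_2(bf_2-c_3a_1)=0 .
\]
So there is an $a_3$ with $s\times(a_1,a_2,a_3)=b\,(f_1,f_2,f_3)$, which proves
the claim. By (b) and Lemma~\ref{lem:elem}, the quotient of $R$ by this image has
projective dimension at most 5. So $\pd Z\leq4$ and $\pd R/I\leq6$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:xy3}
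$\LL$ is not contained in $(x,y^3)$ for any independent linear forms $x,y$.
\end{lemma}
\begin{proof}
Suppose it is. Write $(f_1,f_2,f_3)=xc+y^3m$, where $c$ is a vector of cubics and
$m$ a vector of linear forms free of $x$. By Lemma~\ref{lem:syz} the entries of $m$
span a space of dimension at least two. The vector $c\times m$ lies in $Z_4$, so its
entries lie in $\LL$. We claim that
\begin{equation}\label{eq:qm}
 c\equiv qm \pmod{(x,y^3)}\qquad\text{for some quadric } q.
\end{equation}

If the entries of $m$ span at least two dimensions modulo $y$, they generate an
ideal of grade at least two in $R/(x,y^3)$. Then \eqref{eq:qm} follows from
$c\times m\equiv0$, because the second Koszul homology vanishes.

Otherwise, since the triple is general, $(*)$ shows that $\LL$ reduces modulo $x$
into $y^3\langle y,z\rangle$ for one linear form $z$. We may take $m=(0,y,z)$.
Modulo $x$, both $yc_1$ and $zc_2-yc_3$ lie in $y^3\langle y,z\rangle$. Hence
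$c_1\in(x,y^3)$, and $z(c_2-\lambda y^3)\equiv y(c_3-\lambda'y^3)$ modulo $x$ for
some constants $\lambda,\lambda'$. This gives \eqref{eq:qm} again.

Now write $c=qm+y^3\kappa+xQ$ with $\kappa\in k^3$. Then
\[
 (f_1,f_2,f_3)=(xq+y^3)\,m'+x^2Q',\qquad m'=m+x\kappa,\quad Q'=Q-q\kappa .
\]
The syzygy $m'\times Q'$ has degree 3, so it vanishes. Thus $Q'$ is a multiple of
$m'$, and the $f_i$ have a common factor. This is a contradiction.
\end{proof}

A general member of $\LL$ is irreducible. Otherwise, by Bertini's theorem, $\LL$
would lie in a subring generated by two coprime forms, and $\pd R/I\leq2$.

By Theorem~\ref{thm:depth}, no member of $\LL$ is log canonical. So the ideal
$(\LL)$ has log canonical threshold $c_0<1$. By a theorem of de Fernex, Ein and
Musta\c t\u a \cite[Theorem~3.5]{dfem}, if an ideal is generated by forms of degree
$d$ and has threshold $c_0$, then the non-klt locus of its $c_0$-th power has
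codimension at most $c_0d$. Let $\q$ define a component of least codimension of
this locus for $(\LL)$. Then $\q$ is homogeneous of height 2 or 3, and
\emph{no member of $\LL$ is log canonical at $\q$}.

Call a prime $\p$ of height two \emph{double} if $\LL\subset\p^{(2)}$. The double
primes are exactly the primes of height two along which a general member of $\LL$
is singular. The same is true of $f$, which is the product of two general
elements of $Z_4$. Indeed, off the base locus of $\LL$ the module $Z$ is free and
generated by $Z_4$, so there $V(f)$ is singular only in codimension 4 by Kleiman's
transversality theorem. At the finitely many codimension two components of the
base locus, use the fact that the products span $\LL$.

\case{There is no double prime.}
Then $A=R/(f)$ is normal and $\q$ has height 3. On a general $\mathbb P^3$, the
multiplier ideal $\mathcal J$ of $(\LL)^{c_0}$ defines a nonempty finite scheme.
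Since $4c_0<4$, Nadel's vanishing theorem gives
$H^1(\mathbb P^3,\mathcal J)=0$. So this scheme is a single point, and
$\q=(x,y,z)$ is linear.

Write $R=S[x,y,z]$ and $f=\varphi+\psi+F$, where the terms have degrees $2,3,4$ in
$x,y,z$. If $\varphi=0$, then $f$ involves at most $3+10$ variables, and
Lemma~\ref{lem:normal} applies. Let $\varphi\neq0$. By (M1) and (M2), $\varphi$
has rank one over $\Frac S$. So $\varphi=\rho\ell^2$, where $\ell$ is linear in
$x,y,z$ with coprime coefficients of degree 0 or 1. Moreover $\psi$ restricts to a
cube on the line $\ell=0$, over the algebraic closure of $\Frac S$. Otherwise $f$
would have an initial form of the type $X^2+Y^2W$.

Suppose the coefficients of $\ell$ are linear. Then $\rho\in k$. Choose
coordinates on $S$ consisting of a basis of the span of these coefficients and further
variables $w_j$. Let $C_j\in k[x,y,z]_3$ be the coefficient of $w_j$ in $\psi$.
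Specialize $\ell$ to a fixed line and let the $w_j$ tend to infinity. We see that
all linear combinations of the $C_j$ restrict to cubes on that line. A linear
space of binary cubes has dimension at most one, so the $C_j$ span at most $1+6$
dimensions. Hence $f$ involves at most $3+3+7$ variables, and
Lemma~\ref{lem:normal} applies.

Suppose $\ell=x$. A binary cubic with coefficients in $S_1$ that has a triple root
is $my^3$ in suitable constant coordinates. So
\[
 f=x^2Q+x(y^2l_1+yzl_2+z^2l_3)+y^3m+F(x,y,z),\qquad
 Q=\rho+xl_4+yl_5+zl_6,
\]
with $l_i,m\in S_1$. If the quadric $\rho$ has rank at most 4, then $f$ involves
at most 14 variables. The same holds if $Q$ lies in the ideal generated by
$L=\langle x,y,z,l_1,l_2,l_3,m\rangle$. Otherwise a basis of $L$ together with $Q$ is a
regular sequence of length at most 8, generating a subring $R_0$ that contains
$f$. Also $\rho=w_1w_2+\rho'$, where $\rho'$ has rank at least 3 and is free of
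$w_1,w_2$.

Translate $w_1,w_2$ by elements of $k[x^{\pm1},y,z]$. The equation $f/x^2$ becomes
$w_1w_2+G$, where $G$ is free of $w_1,w_2$ and has leading part $\rho'$ in the
variables of $S$. So $G$ is irreducible, $w_1$ is prime in $A[1/x]$, and $A[1/x]$
is factorial by Nagata's lemma. Thus $\Cl(A)$ is generated by the primes
$(x,\pi)$, where $\pi$ runs over the irreducible factors of $y^3m+F(0,y,z)$. These are
extended from $R_0$. In every case Lemma~\ref{lem:normal} gives $\pd R/I\leq14$.

\case{There is a double prime.}
We first show that it is unique and linear. A general plane section of a general
member of $\LL$ is an irreducible quartic curve. It has at most three singular
points, so double primes have degree at most 3.

If the double primes containing a linear form $x$ had total degree at least 2,
then $\LL$ would have dimension at most one modulo $x$. This contradicts
Lemma~\ref{lem:syz}. If there were two linear double primes $(x,y)$ and $(z,w)$
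with no common linear form, then $\LL\subset(x,y)^2(z,w)^2$ would involve 4
variables. Finally, a non-degenerate prime $\p$ of degree 3 is extended from 6
variables \cite{eh}. The ideal $\p^{(2)}$ contains no quadric, since the singular
locus of a quadric is linear. It contains no cubic either, since a general plane section of an
irreducible cubic has at most one singular point. So $\LL\subset\p^{(2)}$ would
involve 6 variables. The last two cases contradict $\pd R/I>6$.

Thus there is a single double prime $\p=(x,y)$. Write $R=S[x,y]$ and $K=\Frac S$.
For $F\in\LL$ let $\varphi(F)=q_1x^2+q_2xy+q_3y^2$, with $q_i\in S_2$, be the part
of degree two in $x,y$. Then $F-\varphi(F)$ involves $x$, $y$ and four more
variables. If $\varphi(\LL)=0$, then $I$ involves at most $2+12$ variables and we
are done. Assume $\varphi(\LL)\neq0$. We will use that a $k$-linear space of
degenerate binary quadratic forms over a field consists of multiples of one
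square, as follows by polarizing the discriminant.

\emph{Step 1. There is a nonzero $z\in S_1$ such that $z^3$ divides the discriminant of
$\varphi(F)$ for every $F\in\LL$.}

Let $F\in\LL$ be general. We claim that $F$ is log canonical off $V(\p)$. At a
point of $V(F)$ outside $V(\p)$ we may assume that $x=0$ and $y\neq0$. Write
$F=y^2Q_0+xyQ_1+x^2Q_2$ with $Q_0,Q_1$ free of $x$. If $Q_0$ is not a square,
restrict to $V(x)$, where a reduced quadric is log canonical. If $Q_0=m^2$, then
$Q_1\notin(x,m)$, since otherwise $(x,m)$ would be a second double prime. Giving
$x,m$ the weights $2,1$ and restricting the other variables to a general line
through the point, we obtain $m^2+xw^j$ with $j\leq2$, up to units. This is log
canonical, and the claim follows.

Hence $\q\supset\p$. If $\q=\p$, the discriminant vanishes on $\varphi(\LL)$ and
any $z$ will do. Otherwise $\q=(x,y,z)$ for an irreducible form $z\in S$. Over the
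discrete valuation ring $S_{(z)}$, a form whose discriminant has order at most 2
diagonalizes to $z^ix^2+z^jy^2$, up to units, with $i+j\leq2$. This is log
canonical. So $z^3$ divides every discriminant, which has degree 4. Therefore $z$
is linear, unless all discriminants vanish. This proves Step 1.

\emph{Step 2. The forms $f,g,x,y$ together involve at most 14 variables.}

It suffices to show that $\varphi(f)$ and $\varphi(g)$ involve at most four
variables of $S$. Modulo $z$, the space $\varphi(\LL)$ consists of multiples of one
square $\ell^2$, where $\ell$ has coprime coefficients of degree 0 or 1. There are
three possibilities.

If $\varphi(\LL)\equiv0$, then $\varphi=z\varphi'$, where $\varphi'$ has linear
coefficients and is degenerate modulo $z$. So in suitable coordinates every
$\varphi(F)$ is $zlx^2$ plus $z^2$ times a constant form, with $l\in S_1$. Two
members need only $z$ and two forms $l$.

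If $\ell=ux+vy$ with $u,v,z$ independent, a general member is
$\lambda\ell^2+z\varphi'$ with $0\neq\lambda\in k$. As $z^2$ divides the
discriminant, $\varphi'(v,-u)\equiv0$ modulo $z$. So $\varphi'$ is divisible by
$\ell$ modulo $z$, and the quotient has constant coefficients. Hence
$\varphi(\LL)$ needs only $z,u,v$.

If $\ell=x$, a general member is $Qx^2+z(l_2xy+l_3y^2)$ with $z\nmid Q$. Its
discriminant is $z^2l_2^2-4zQl_3$. So $l_3=\gamma z$ with $\gamma\in k$, and
$l_2^2\equiv4\gamma Q$ modulo $z$. If $\gamma=0$, then $\LL\subset(x,y^3)$,
contrary to Lemma~\ref{lem:xy3}. So the $Q$ form a linear space of squares modulo
$z$. Hence there is one linear form $c$ such that always $Q\in kc^2+zS_1$ and
$l_2\in\langle c,z\rangle$. Two members need only $z$, $c$ and two more linear
forms. This proves Step 2.

\emph{Step 3. Let $A=R/(f)$ and let $\bar A$ be its normalization. Then
$\bar A_\p/A_\p$ has length one.}

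If $\varphi(f)$ is nondegenerate, $A_\p$ is a node. Otherwise $\varphi(s\wedge s')$
is degenerate for all $s,s'\in Z_4$, and $(*)$ gives
$\varphi(\LL)\subset K\ell^2$ for one $\ell$. By Lemma~\ref{lem:xy3}, $\ell$ is
not proportional to a constant form. So $\ell=ux+vy$ with $u,v$ independent linear
forms, and $\varphi(\LL)=k\ell^2$. If $\ell$ divided the cubic part of $f$, it would
divide that of every member of $\LL$, and then $\LL\subset k[x,y,u,v]$. This
contradicts $\pd R/I>6$. Hence $A_\p$ is an ordinary cusp, and Step 3 follows.

\emph{Step 4. Conclusion.}

Let $R_0$ be generated by at most 14 linear forms and contain $f,g,x,y$. We claim that
$I\unm$ is extended from $R_0$. Each minimal prime $\p'$ of $I\unm$ is minimal over
$(f,g)$, so it is extended. If $\p'\neq\p$, then $A_{\p'}$ is a discrete valuation
ring, and $I_{\p'}=((f)+\p'^{\,j})_{\p'}$ for some $j$. At $\p$, the general
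element $g$ generates $I\bar A_\p$. Therefore
\[
 gA_\p\subset IA_\p\subset g\bar A_\p .
\]
By Step 3, and because $A_\p$ is Gorenstein, $I_\p$ is the localization of either
$(f,g)$ or $(f,g):\p$. So all primary components of $I\unm$ are extended, as
claimed.

It follows that the link $(f,g):I=(f,g):I\unm$ is extended from an ideal of $R_0$ that is
unmixed of height two or is the unit ideal. Its quotient has projective dimension
at most 13. Lemma~\ref{lem:elem}(ii) gives $\pd R/I\leq14$, and (c) is proved.

\section{Three forms of large projective dimension}\label{sec:ex}

We now prove the lower bounds in Theorem~\ref{thm:main}. They rest on two known
constructions. The first is that of Burch \cite{b}, in the form given in \cite{ms}.
For $N\geq2$ let
\[
 a=x_1\cdots x_N,\qquad b=y_1\cdots y_N,\qquad
 c=\sum_{i=1}^N\prod_{j\neq i}x_jy_j .
\]
Then $(a,b):c=\prod_i(x_i,y_i)$, whose quotient has projective dimension $N+1$.
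So the quotient by $(a,b,c)$ has projective dimension $N+2$. In particular,
Corollary~\ref{cor:mild} is sharp for every $d\geq2$. The second construction is a
variant of those in \cite{mc,mm}.

\begin{example}\label{ex:binary}
Let $f,g\in k[x,y]$ be coprime cubics. Let $a,b,c$ be forms of one degree in a
polynomial ring $S$, and put
\[
 I=(f,\ g,\ x^2a+xyb+y^2c)\subset R=S[x,y].
\]
The component of $R/I$ of degree 4 in $x,y$ is $S/(a,b,c)$, and it is a direct
summand over $S$. Hence $\pd R/I\geq2+\pd S/(a,b,c)$, that is,
\[
 P(3,3,d)\geq P(d-2,d-2,d-2)+2 .
\]
Starting from $P(1,1,1)=3$ and $P(2,2,2)=4$, we get $P(3,3,d)\geq d+2$ for
$d=3,4,5$. By Lemma~\ref{lem:elem}(i) also $P(4,4,4)\geq6$. When $a,b,c$ are
variables, the third generator is an irreducible cubic, so the bound in (a) is
attained. Finally, since $P$ is unbounded, no bound exists for a cubic $f$ in two
variables.
\end{example}

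\begin{example}
It remains to treat $f=x(xz+y^2)$. Let $a,b,c\in S$ be Burch's forms, and put
$T=S[y]$, $G=a^2$ and $H=ab+yc$. View $T/(y^2,G,H)$ as the cokernel of the map
$(T/(y^2))^2\to T/(y^2)$ of free $S$-modules. The equation
\[
 (\beta_0+\beta_1y)G+(\gamma_0+\gamma_1y)H\equiv0 \pmod{y^2}
\]
says that $(\beta_0,\gamma_0)=t(-b,a)$ and $\beta_1a+\gamma_1b+tc=0$. So the
kernel of this map is $\Syz_S(a,b,c)$, and $\pd_TT/(y^2,G,H)\geq N+2$.

Now set $z=1$, so that
\[
 A=T[x]/(x(x+y^2))=\{(\alpha_1,\alpha_2)\in T^2\mid
 \alpha_1\equiv\alpha_2\bmod y^2\}.
\]
Take $g=xG+(x+y^2)H$ and $h=y^4$. On the two branches, $g$ equals $y^2H$ and
$-y^2G$. So the syzygies of $(g,h)$ on the branches are $\alpha_1(y^2,-H)$ and
$\alpha_2(y^2,G)$. They glue exactly when $\alpha_1H+\alpha_2G\in(y^2)$. Thus
$\Syz_A(g,h)\cong\Syz_T(y^2,G,H)$ as $T$-modules, and
$\pd T[x]/(f,g,h)\geq N+2$. Homogenizing $g$ with $z$ gives three forms whose
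quotient has at least this projective dimension. This completes the proof of
Theorem~\ref{thm:main}.
\end{example}

\begin{thebibliography}{dFEM}

\bibitem[Al]{al}
Alexeev, V., 2008. Limits of stable pairs.
Pure Appl.~Math.~Q.~4, 767--783.

\bibitem[Am]{am}
Ambro, F., 2003. Quasi-log varieties.
Proc.~Steklov Inst.~Math.~240, 214--233.

\bibitem[AH1]{ah1}
Ananyan, T., Hochster, M., 2020. Small subalgebras of polynomial rings and
Stillman's conjecture. J.~Amer.~Math.~Soc.~33, 291--309.

\bibitem[AH2]{ah2}
Ananyan, T., Hochster, M., 2020. Strength conditions, small subalgebras, and
Stillman bounds in degree $\leq4$. Trans.~Amer.~Math.~Soc.~373, 4757--4806.

\bibitem[B]{b}
Burch, L., 1968. A note on the homology of ideals generated by three elements in
local rings. Proc.~Cambridge Philos.~Soc.~64, 949--952.

\bibitem[CLM]{clm}
Caviglia, G., Liang, Y., Meng, C., 2025. Explicit Stillman bounds for all
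degrees. arXiv:2507.19617.

\bibitem[dFEM]{dfem}
de Fernex, T., Ein, L., Musta\c t\u a, M., 2003. Bounds for log canonical
thresholds with applications to birational rigidity.
Math.~Res.~Lett.~10, 219--236.

\bibitem[DN]{dn}
De Stefani, A., N\'u\~nez-Betancourt, L., 2018. $F$-thresholds of graded rings.
Nagoya Math.~J.~229, 141--168.

\bibitem[EH]{eh}
Eisenbud, D., Harris, J., 1987. On varieties of minimal degree (a centennial
account). Proc.~Sympos.~Pure Math.~46, 3--13.

\bibitem[E1]{e1}
Engheta, B., 2007. On the projective dimension and the unmixed part of three
cubics. J.~Algebra 316, 715--734.

\bibitem[E2]{e2}
Engheta, B., 2009. Bound on the projective dimension of three cubics.
arXiv:0907.1703.

\bibitem[F]{f}
Fujino, O., 2011. Fundamental theorems for the log minimal model program.
Publ.~Res.~Inst.~Math.~Sci.~47, 727--789.

\bibitem[GMM]{gmm}
Greif, Z., Mantero, P., McCullough, J., 2026. A linear bound on the projective
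dimension of height 3 quadratic ideals. arXiv:2605.15992.

\bibitem[G]{g}
Grothendieck, A., 1968. Cohomologie locale des faisceaux coh\'erents et
th\'eor\`emes de Lefschetz locaux et globaux (SGA 2). North-Holland, Amsterdam.

\bibitem[K1]{k1}
Koll\'ar, J., 1997. Singularities of pairs.
Proc.~Sympos.~Pure Math.~62, Part 1, 221--287.

\bibitem[K2]{k2}
Koll\'ar, J., 2011. A local version of the Kawamata--Viehweg vanishing theorem.
Pure Appl.~Math.~Q.~7, 1477--1494.

\bibitem[L]{l}
Lazarsfeld, R., 2004. Positivity in Algebraic Geometry II. Springer, Berlin.

\bibitem[MM]{mm}
Mantero, P., McCullough, J., 2019. The projective dimension of three cubics is at
most 5. J.~Pure Appl.~Algebra 223, 1383--1410.

\bibitem[Mc]{mc}
McCullough, J., 2011. A family of ideals with few generators in low degree and
large projective dimension. Proc.~Amer.~Math.~Soc.~139, 2017--2023.

\bibitem[MS]{ms}
McCullough, J., Seceleanu, A., 2013. Bounding projective dimension.
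In: Commutative Algebra. Springer, New York, 551--576.

\bibitem[PaS]{pas}
Patakfalvi, Zs., Schwede, K., 2014. Depth of $F$-singularities and base change of
relative canonical sheaves. J.~Inst.~Math.~Jussieu 13, 43--63.

\bibitem[PS]{ps}
Peeva, I., Stillman, M., 2009. Open problems on syzygies and Hilbert functions.
J.~Commut.~Algebra 1, 159--195.

\end{thebibliography}
\end{document}
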